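\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}(2)}
\newcommand{\gtwo}{\mathrm{G}_2}
\newcommand{\lmap}{\mathcal{L}}

\begin{document}

\title[Complete $\Sp$-invariant Laplacian expanders]
{A short proof of the classification of complete
$\Sp$-invariant expanders in Laplacian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

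\begin{abstract}
Haskins, Juneman and Nordstr\"om proved that, up to scale, there is a
$1$-parameter family of complete $\Sp$-invariant Laplacian expanders, that
each is asymptotically conical with rate $-2$, and that passing to the
asymptotic cone identifies the family with an explicit open interval of
closed $\gtwo$-cones. We give a short proof of these results. The parameter
of the cone is trapped between two explicit monotone functions. The gap
between them gives the rate, and comparing them for two expanders shows that
the cone varies continuously and strictly monotonically. We also confirm the
growth rate that those authors predicted for the cone parameter.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper revisits the classification of complete $\Sp$-invariant Laplacian
expanders and their asymptotic cones, due to
Haskins--Juneman--Nordstr\"om \cite[Theorems A and B]{HJN}. We have two aims:
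\begin{enumerate}
\item to deduce the whole classification directly from the local theory of
\cite{CS,HN}, without using any analysis of general soliton ends;
\item to locate the asymptotic cone precisely enough to settle a question
left open in \cite[\S6.4]{HJN}.
\end{enumerate}

\subsection{Laplacian solitons}

A \emph{Laplacian soliton} on a $7$-manifold consists of a
$\gtwo$-structure $\varphi$, a vector field $X$ and a dilation constant
$\lambda\in\R$ such that
\[
d\varphi=0,\qquad \Delta_\varphi\varphi=\lambda\varphi+L_X\varphi .
\]
These are the data of a self-similar solution of Bryant's Laplacian flow
\cite{Bryant}. The soliton is an \emph{expander} if $\lambda>0$. Multiplying
lengths by $\mu>0$ turns $(\varphi,X,\lambda)$ into the soliton
$(\mu^3\varphi,\mu^{-2}X,\mu^{-2}\lambda)$.

As in \cite{HJN}, the group $\Sp$ always acts with cohomogeneity one and
principal orbit $\CP^3$, and we identify structures related by the natural
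$\Z_2\times\Z_2$ of discrete symmetries. On the union of the principal orbits,
an invariant closed $\gtwo$-structure then takes the form
\begin{equation}
\label{eq:phi}
\varphi=(x^2\omega_1+y^2\omega_2)\wedge dt+xy^2\alpha,
\qquad (xy^2)'=\tfrac12x^2+y^2 .
\end{equation}
Here $\omega_1,\omega_2,\alpha$ are fixed invariant forms on $\CP^3$ with
$2\,d\omega_1=d\omega_2=\alpha$, the coordinate $t$ is arclength normal to the
orbits, and a prime denotes $d/dt$. The positive functions $x(t)$ and $y(t)$
measure the fibre and the base of the twistor fibration $\CP^3\to\Sph^4$.

\subsection{Complete expanders and their cones}

The closed invariant cones are the solutions $x=c_1t$, $y=c_2t$ of
\eqref{eq:phi}. There is exactly one, $C_\ell$, for each value $\ell>0$ of the
\emph{warping} $y/x$, namely
\begin{equation}
\label{eq:cone}
c_1=\tfrac16(2+\ell^{-2}),\qquad c_2=\ell c_1 .
\end{equation}
The torsion-free cone is $C_1$. Following \cite{HJN}, we call $\varphi$
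\emph{asymptotic to $C_\ell$ with rate $-2$} if, after a translation of $t$,
\begin{equation}
\label{eq:rate}
x=c_1t+O(t^{-1}),\qquad y=c_2t+O(t^{-1})\qquad\text{as }t\to\infty .
\end{equation}

For an invariant expander on $\Lambda^2_-\Sph^4$, let $b$ be the value of $y$
on the zero section and put $q:=\lambda b^2$. This number is unchanged by
rescaling, and is a fixed multiple of $\lambda\sqrt{\operatorname{Vol}(\Sph^4)}$.

\begin{mtheorem}[{\cite[Theorem A]{HJN}}]
\label{thm:A}
For every $q>0$ there is a complete $\Sp$-invariant gradient Laplacian
expander on $\Lambda^2_-\Sph^4$ with parameter $q$, and it is unique up to
scale. There are no other complete $\Sp$-invariant expanders. Each of these
expanders is asymptotic with rate $-2$ to exactly one cone $C_\ell$.
\end{mtheorem}

Write $\lmap(q)$ for the value of $\ell$ belonging to the expander with
parameter $q$.

\begin{mtheorem}[{\cite[Theorem B]{HJN}}]
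\label{thm:B}
The function $\lmap$ is continuous and strictly increasing, and maps
$(0,\infty)$ onto $(1,\infty)$. Hence, up to scale, $C_\ell$ is the asymptotic
cone of exactly one complete $\Sp$-invariant expander if $\ell>1$, and of none
if $\ell\le1$.
\end{mtheorem}

The excluded cones include the torsion-free one, and also the asymptotic cone
$C_{1/2}$ of the explicit shrinker in \cite[Theorem D]{HN}. A little extra
work gives a quantitative supplement.

\begin{mtheorem}
\label{thm:C}
For every $q>0$ we have $\frac13q-\frac12<\lmap(q)^2<\frac13q+1$.
\end{mtheorem}

The lower bound appears in \cite[\S6.4]{HJN}, together with a heuristic
argument that $\lmap(q)^2/q\to\frac13$ as $q\to\infty$. The upper bound, which
appears to be new, proves this.

\subsection{Structure of the paper}

To our knowledge, the only earlier proof of Theorems \ref{thm:A} and
\ref{thm:B} is the one in \cite{HJN}. We outline our argument and say at each
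stage what it owes to that paper. Every step that we borrow from it is proved
again here.

\smallskip
\noindent\emph{The equations.}
Section \ref{s:equations} recalls the local theory of Cleyton--Swann \cite{CS}
and Haskins--Nordstr\"om \cite{HN}. This is our only external input, and it is
also the starting point of \cite{HJN}. We scale so that $\lambda=3$ and
consider the two functions
\[
p=\frac1{xy^2}\int_0^tx^2\,dt,\qquad m=p+\frac1{y^2}.
\]
Up to a constant factor, $m$ is the decreasing quantity found in
\cite[\S4.1]{HJN}. The original proof of Theorem \ref{thm:B} calls on it to
show that $\lmap$ is unbounded. Our main observation is that $m$, used together
with $p$, also yields the rate of convergence and the continuity and strict
monotonicity of $\lmap$.

\smallskip
\noindent\emph{Completeness and the rate.}
Section \ref{s:complete} proves Theorem \ref{thm:A}. As in \cite[\S3.3]{HJN},
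we first show that the warping decreases to a limit $\ell\ge1$. In
\cite[\S\S5.1--5.2]{HJN} the rate is then obtained from an asymptotic analysis
of the nonlinear equation for the derivative of the warping. We read it off
instead from the inequalities
\[
p<\frac{2}{1+2(y/x)^2}<\frac2{1+2\ell^2}<m ,
\]
whose outer terms differ by $y^{-2}\le4t^{-2}$.

\smallskip
\noindent\emph{The asymptotic cones.}
Section \ref{s:cones} proves Theorem \ref{thm:B}. From \cite[\S6.2]{HJN} we
take the idea of comparing two expanders on orbits of equal volume. The new
point is that the difference between their functions $m$ decreases, but too
slowly to tend to $0$. The first fact makes $\lmap$ continuous and the second
makes it strictly increasing. This one estimate replaces the stability theorem
for conical ends, the separate exclusion of the torsion-free cone, and the
comparison of second-order expansions at the zero section and at infinity
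\cite[\S\S5.3, 6.1, 6.2]{HJN}. Finally, one integration gives $\lmap(q)\to1$
as $q\to0$, where \cite[\S6.3]{HJN} uses convergence to the Bryant--Salamon
metric \cite{BS}. In particular, we never need continuous dependence of
solutions on parameters.

\smallskip
\noindent\emph{Refinements.}
Section \ref{s:sharp}, which is not needed for Theorems \ref{thm:A} and
\ref{thm:B}, proves Theorem \ref{thm:C} and shows that the rate $-2$ is exact.
The methods of \cite{HJN} also describe shrinkers, and ends that do not close
smoothly. We do not address those results.

\section{The soliton equations}
\label{s:equations}

In this section we state the local results that we assume, put the equations
in a convenient form, and record the identities used in the rest of the paper.

\subsection{Local theory}

The torsion $2$-form of \eqref{eq:phi} is $\tau_1\omega_1+\tau_2\omega_2$,
where
\[
\tau_2=(y^2)'-x,\qquad \tau_1=-\frac{2x^2}{y^2}\,\tau_2 .
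\]
An invariant vector field has the form $X=u\,\partial_t$. By \cite{HN}, the
soliton equations are equivalent to the closure condition in \eqref{eq:phi}
together with
\begin{equation}
\label{eq:soliton}
\begin{gathered}
(\tau_1-ux^2)'=\lambda x^2,\qquad (\tau_2-uy^2)'=\lambda y^2,\\
(\tau_1-ux^2)+2(\tau_2-uy^2)=2\lambda xy^2 .
\end{gathered}
\end{equation}

\begin{theorem}[{Cleyton--Swann \cite{CS};
Haskins--Nordstr\"om \cite[Theorem B and \S6]{HN}}]
\label{thm:local}
\leavevmode
\begin{enumerate}
\item The manifold underlying a complete $\Sp$-invariant closed
$\gtwo$-structure is $\Lambda^2_-\Sph^4$. Away from the zero section the
structure has the form \eqref{eq:phi}, with $t$ the distance to the zero
section.
\item For fixed $\lambda$, the germs of $\Sp$-invariant solitons along the
zero section form a family $\mathcal S_\lambda(b)$, with one member for each
$b>0$. Its functions $x,y,u$ are real analytic at $t=0$, with
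$x=t+O(t^3)$, $y=b+O(t^2)$ and $u=O(t)$.
\end{enumerate}
\end{theorem}

The theorem makes no claim about how far these \emph{smoothly-closing}
solitons extend.

\subsection{First-order form of the expander equations}

Every expander has a unique rescaling with $\lambda=3$, and \emph{we use this
normalisation from now on}. Thus $q=3b^2$. Put
\[
V:=xy^2,\quad H:=\frac{y^2}{x^2},\quad \tau:=\tau_2,\quad
A:=\tfrac13(\tau_1-ux^2),\quad B:=\tfrac13(\tau_2-uy^2).
\]
The functions $3A$ and $3B$ are the adjusted torsion of \cite[\S2.4]{HJN}.
Solving the last two definitions for $\tau$ and $u$ gives $\tau=B-HA$ and
$uy^2=-(HA+2B)$. So \eqref{eq:soliton} is equivalent to
\begin{equation}
\label{eq:ode}
A'=x^2,\qquad B'=y^2,\qquad (y^2)'=x+\tau,
\end{equation}
where $x$ and $\tau$ are determined by
\begin{equation}
\label{eq:alg}
V=xy^2=\tfrac12A+B,\qquad \tau=B-HA=V-(H+\tfrac12)A .
\end{equation}
The closure condition $V'=\frac12x^2+y^2$ is a consequence of these. Thus
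\eqref{eq:ode} is a smooth autonomous system for $(A,B,y)$ on the phase space
$\{y>0,\ A+2B>0\}$.

From now on we consider the solution coming from $\mathcal S_3(b)$, extended
to its maximal interval $(0,T)$. At $t=0$ it has $y=b$ and $x=\tau=A=B=V=0$.
Hence $A$, $B$ and $V$ are positive and increasing on $(0,T)$. Define
\[
p:=\frac AV,\qquad m:=p+\frac1{y^2}.
\]
Since $A\sim\frac13t^3$ and $V\sim b^2t$ as $t\to0$, these extend continuously
by $p(0)=0$ and $m(0)=b^{-2}$.

\begin{lemma}
\label{lem:identities}
On $(0,T)$ we have
\begin{gather}
x^2H'=2x(1-H)+3\tau,\qquad \tau'=-AH', \label{eq:H}\\
p'=\frac{\tau}{y^4},\qquad m'=-\frac{x}{y^4}. \label{eq:pm}
\end{gather}
\end{lemma}

\begin{proof}
The logarithmic derivative of $H=y^6/V^2$ is
\[
\frac{H'}{H}=\frac{3(x+\tau)}{y^2}-\frac{x^2+2y^2}{xy^2},
\]
and multiplying by $x^2H=y^2$ gives the first identity. The second follows
from $\tau=B-HA$ and $B'=HA'$. Next,
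\[
V^2p'=x^2(\tfrac12A+B)-A(\tfrac12x^2+y^2)=x^2\tau ,
\]
which is the third. Adding $(y^{-2})'=-(x+\tau)y^{-4}$ to $p'$ gives the
fourth.
\end{proof}

\section{Complete expanders}
\label{s:complete}

In this section we prove Theorem \ref{thm:A}. Monotonicity of the warping
gives completeness, and the functions $p$ and $m$ then give the rate.

\subsection{Monotonicity of the warping and forward completeness}

\begin{lemma}
\label{lem:warping}
On $(0,T)$ we have $H'<0$, $\tau>0$ and $H>1$.
\end{lemma}

\begin{proof}
Since $xH\to\infty$ as $t\to0$, \eqref{eq:H} shows that $H'<0$ for small $t$.
Suppose that $H'<0$ on $(0,t_0)$, where $t_0<T$. Then $\tau'=-AH'>0$ there, so
$\tau(t_0)>0$. As $H'(t_0)\le0$, the first identity in \eqref{eq:H} gives
$H(t_0)>1$. It therefore suffices to rule out $H'(t_0)=0$.

In that case $\tau'(t_0)=0$, and $x'(t_0)>0$ because $x^3=V/H$.
Differentiating the first identity in \eqref{eq:H} now gives
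$x^2H''=2x'(1-H)<0$ at $t_0$. This is impossible, since $H'$ reaches $0$ from
below.
\end{proof}

Let $g:=V^{1/3}$. From the definitions and the closure condition,
\begin{equation}
\label{eq:g}
x=gH^{-1/3},\qquad y=gH^{1/6},\qquad
g'=\tfrac16\bigl(H^{-2/3}+2H^{1/3}\bigr)\ge\tfrac12 ,
\end{equation}
where the last step is the arithmetic--geometric mean inequality. In
particular $x<g<y$ and $g\ge t/2$.

\begin{lemma}
\label{lem:complete}
The lifetime $T$ is infinite, and $H$ decreases to $\ell^2$ for some
$\ell\ge1$.
\end{lemma}

\begin{proof}
Suppose that $T<\infty$. On $[T/2,T)$ we have $1<H\le H(T/2)$, so $g'$ is
bounded. By \eqref{eq:g}, $g$ and $y$ are then bounded above and away from
$0$. Since $A,B>0$ and $\frac12A+B=g^3$, the solution stays in a compact subset
of the phase space, contradicting the maximality of $T$. The second claim
follows from Lemma \ref{lem:warping}.
\end{proof}

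\subsection{Convergence to the cone}

We can now use $V\in[0,\infty)$ as the parameter along the solution. Put
\begin{equation}
\label{eq:z}
z:=\frac{dA}{dV}=\frac{x^2}{V'}=\frac{2}{1+2H},
\qquad P:=\frac2{1+2\ell^2}.
\end{equation}

\begin{prop}
\label{prop:rate}
For all $t>0$,
\begin{equation}
\label{eq:trap}
p<z<P<m .
\end{equation}
Consequently the expander is asymptotic to $C_\ell$ with rate $-2$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:warping} and \ref{lem:complete}, $z$ increases strictly to
$P$. Since $p=A/V$ is the mean value of $z$ over $[0,V]$, it follows that
$p<z$ and $p\to P$. Moreover $m-p=y^{-2}\le4t^{-2}$, so $m\to P$ as well. By
\eqref{eq:pm}, $m$ is strictly decreasing, and this proves \eqref{eq:trap}.

Hence $0<P-z<4t^{-2}$, and so $H=\ell^2+O(t^{-2})$. By \eqref{eq:g} and
\eqref{eq:cone} we get $g'=\ell^{2/3}c_1+O(t^{-2})$. The error is integrable
at infinity, so $g=\ell^{2/3}c_1t+O(t^{-1})$ after a translation of $t$.
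Substituting into the formulae for $x$ and $y$ in \eqref{eq:g} gives
\eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:complete}, each $\mathcal S_3(b)$ extends to an expander on
all of $\Lambda^2_-\Sph^4$, with parameter $q=3b^2$. It is complete because
the distance $t$ to the compact zero section is a proper function. It is
gradient because $X^\flat=u\,dt$ is closed and $\Lambda^2_-\Sph^4$ is simply
connected. Conversely, by Theorem \ref{thm:local} any complete invariant
expander, scaled so that $\lambda=3$, agrees near the zero section with exactly
one $\mathcal S_3(b)$. It then agrees with it everywhere, by uniqueness for
\eqref{eq:ode}. Proposition \ref{prop:rate} gives the asymptotics, and the cone
is unique because $\ell=\lim y/x$.
\end{proof}

\section{Asymptotic cones of complete expanders}
\label{s:cones}

In this section we prove Theorem \ref{thm:B}. We first show that $P$ is a
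continuous, strictly decreasing function of $b$, and then find the limits of
$\ell$ as $b\to\infty$ and as $b\to0$.

\subsection{Continuity and strict monotonicity}

Fix $0<b<\bar b$, and mark quantities belonging to $\mathcal S_3(\bar b)$ with
a bar. We regard both solutions as functions of $V$, and write
$\delta F:=F-\bar F$ for the difference of any quantity $F$ at equal values
of $V$.

\begin{lemma}
\label{lem:order}
For all $V>0$ we have $y<\bar y$, $\delta z>0$ and $0<\delta p<\delta m$.
\end{lemma}

\begin{proof}
The inequality $y<\bar y$ holds at $V=0$. As long as it holds we have
$\delta z>0$, by \eqref{eq:z} and $H=y^6/V^2$, and so
$\delta A=\int_0^V\delta z\,dV$ is positive and increasing. Suppose that
$y=\bar y$ for the first time at $V_0$. Then $x$ and $H$ also agree at $V_0$,
so \eqref{eq:ode} and \eqref{eq:alg} give
\[
\frac{d}{dV}\,\delta(y^2)=\frac{\delta\tau}{\frac12x^2+y^2}
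=-\frac{(H+\frac12)\,\delta A}{\frac12x^2+y^2}<0\qquad\text{at }V_0 .
\]
This is impossible, since $\delta(y^2)$ reaches $0$ from below. Hence
$y<\bar y$ throughout. It follows that $\delta p=\delta A/V>0$ and
$\delta m-\delta p=y^{-2}-\bar y^{-2}>0$.
\end{proof}

\begin{prop}
\label{prop:gap}
We have $0<\delta P<b^{-2}-\bar b^{-2}$.
\end{prop}

\begin{proof}
By \eqref{eq:pm}, \eqref{eq:z} and \eqref{eq:g},
\begin{equation}
\label{eq:dm}
\frac{dm}{dV}=-\frac{z}{Vy^2}=-V^{-5/3}\,zH^{-1/3}.
\end{equation}
Since $H=\frac1z-\frac12$, the factor $zH^{-1/3}$ is a function of $z$ alone.
Its derivative with respect to $z$ is $\frac43H^{-1/3}+\frac16H^{-4/3}$, which
lies in $(0,\frac32)$ when $H>1$. As $\delta z>0$, the mean value theorem gives
\begin{equation}
\label{eq:gap}
-\tfrac32V^{-5/3}\,\delta z<\frac{d}{dV}\,\delta m<0 .
\end{equation}
The right-hand inequality shows that $\delta m$ decreases strictly from its
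initial value $b^{-2}-\bar b^{-2}$ to its limit $\delta P$. This is the upper
bound.

For the lower bound consider
\[
N:=\delta m+\tfrac32V^{-5/3}\,\delta A=\delta m+\tfrac32V^{-2/3}\,\delta p .
\]
It tends to $\delta P$ as $V\to\infty$, and $N>\delta p>0$ by
Lemma \ref{lem:order}. Since $\frac{d}{dV}\delta A=\delta z$, the left-hand
inequality in \eqref{eq:gap} gives
\[
\frac{dN}{dV}>-\tfrac52V^{-5/3}\,\delta p>-\tfrac52V^{-5/3}N .
\]
But $V^{-5/3}$ is integrable on $[1,\infty)$, so $\log N$ is bounded below
there. Hence $\delta P>0$.
\end{proof}

\subsection{Limiting behaviour for large and small \texorpdfstring{$q$}{q}}

\begin{lemma}
\label{lem:limits}
We have $\ell^2>b^2-\frac12$ and $0\le1-\ell^{-2}<2b^{4/3}$.
\end{lemma}

\begin{proof}
The first inequality is a rearrangement of $P<m(0)=b^{-2}$. For the second,
write $x^2y^2=V^2/y^2$ and use \eqref{eq:ode} to compute
\[
(y^4-x^2y^2)'=(2y^2+x^2)(x+\tau)-2xV'=2\tau V' .
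\]
Since $\tau<V$ by \eqref{eq:alg}, integration gives $y^4-x^2y^2<b^4+V^2$.
Divide by $y^4$, and recall that $1\le\ell^2<H$ and $x<g<y$:
\[
0\le1-\ell^{-2}<1-H^{-1}<\frac{b^4}{y^4}+x^2<\frac{b^4}{g^4}+g^2 .
\]
Evaluating at the point where $g=b^{2/3}$ proves the claim.
\end{proof}

\begin{remark*}
The quantity $y^4-x^2y^2$ occurs in \cite{CS} as a first integral of the
equation $d{*}\varphi=0$.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:gap}, $P=2/(1+2\ell^2)$ is a continuous and strictly
decreasing function of $b$. So $\ell=\lmap(q)$ is a continuous and strictly
increasing function of $q=3b^2$. By Lemma \ref{lem:limits} it tends to $1$ as
$q\to0$ and to $\infty$ as $q\to\infty$. Its image is therefore exactly
$(1,\infty)$. The remaining assertions follow from Theorem \ref{thm:A}.
\end{proof}

\section{Sharpness of the estimates}
\label{s:sharp}

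The classification is now proved. In this final section we use $p$ and $m$ to
show that neither the lower bound for $\lmap$ nor the rate $-2$ can be
substantially improved.

\subsection{An upper bound for the cone parameter}

Put $\sigma:=\tau/x$. By \eqref{eq:pm} we have $p'=-\sigma m'$, so an expander
traces a curve of slope $-\sigma$ in the $(m,p)$-plane, running from
$(b^{-2},0)$ to $(P,P)$. We show that its tangent lines pass above the point
$(0,\frac23)$.

\begin{lemma}
\label{lem:I}
The function $I:=p+m\sigma-\frac23$ is positive for all $t>0$.
\end{lemma}

\begin{proof}
As $t\to0$ we have $B\sim b^2t$ and $HA\sim\frac13b^2t$, so
$\sigma\to\frac23b^2$ and $I\to0$. Using $Vm=A+x$, then \eqref{eq:alg}, and
then \eqref{eq:H}, we find
\[
3VI=3A+3(A+x)\sigma-2V=\tau+A(2-2H+3\sigma)=\tau-x\tau' .
\]
Expanding the closure condition gives $y^2(1-x')=\frac12x^2+x\tau>0$, so
$x'<1$. Since $I'=m\sigma'$ and $\tau>0$, it follows that
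\[
\frac{x^2}{m}\,I'=x\tau'-x'\tau>x\tau'-\tau=-3VI .
\]
Thus $I'>0$ wherever $I\le0$. If $I(t_0)\le0$ for some $t_0>0$, then $I$ would
be negative and increasing on all of $(0,t_0)$, which contradicts $I\to0$ as
$t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $q=3b^2$, the lower bound is contained in Lemma \ref{lem:limits}. For the
upper bound, $p'=-\sigma m'$ and Lemma \ref{lem:I} give
\[
\left(\frac{\frac23-p}{m}\right)'=\frac{m'I}{m^2}<0 .
\]
The function in parentheses equals $\frac23b^2$ at $t=0$, and tends to
$\frac{2}{3P}-1=\frac23(\ell^2-1)$ as $t\to\infty$. Hence $\ell^2<b^2+1$.
\end{proof}

\subsection{Exactness of the rate}

The following was proved in \cite[\S\S5.2, 6.1]{HJN} by computing the next
terms in the expansions of $x$ and $y$.

\begin{prop}
No complete $\Sp$-invariant expander satisfies \eqref{eq:rate} with both error
terms replaced by $o(t^{-1})$.
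\end{prop}

\begin{proof}
Otherwise $P-z=o(V^{-2/3})$, and taking the mean value over $[0,V]$ gives
$P-p=o(V^{-2/3})$. However, $V^{2/3}(m-p)=H^{-1/3}\to\ell^{-2/3}$, while
integrating \eqref{eq:dm} from $V$ to $\infty$ shows that
$V^{2/3}(m-P)\to\frac32P\ell^{-2/3}$. Therefore
\[
V^{2/3}(P-p)\to\ell^{-2/3}\bigl(1-\tfrac32P\bigr),
\]
and this limit is positive because $\ell>1$.
\end{proof}

\end{document}
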